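\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\bar{M}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tvarphi}{\tilde{\varphi}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Estimates for the Neumann problem]
{A short proof of the estimates for fully nonlinear elliptic equations with Neumann boundary conditions on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the gradient and second order {\em a priori} estimates of Guan and Xiang for the Neumann problem on compact Riemannian manifolds. The main step compares two one-variable inequalities whose third and fourth order terms cancel. The boundary estimate no longer requires local conformal flatness. We also correct the accompanying existence theorem.
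\end{abstract}

\maketitle

\section{Introduction}

Let $(\bM^n, g)$, $n \geq 2$, be a compact connected Riemannian manifold with interior $M$, smooth boundary $\partial M$ and inward unit normal $\nu$. Write $\lambda[A]$ for the eigenvalues of a symmetric 2-tensor $A$. Given a smooth symmetric 2-tensor $\chi$ and smooth functions $\psi(x)$, $\varphi(x,u)$, we study the problem
\begin{align}
f(\lambda[\nabla^2 u + \chi]) &= \psi \quad \mbox{in $\bM$}, \label{eq}\\
\nabla_\nu u &= \varphi(x,u) \quad \mbox{on $\partial M$}. \label{bc}
\end{align}
The function $f$ is smooth and symmetric on an open symmetric convex cone $\Gamma \neq \bfR^n$, which has its vertex at $0$ and contains the positive cone. It satisfies the conditions of Caffarelli, Nirenberg and Spruck \cite{CNS}:
\begin{gather}
f_i := \partial f/\partial \lambda_i > 0 \ \mbox{ and $f$ is concave in $\Gamma$}, \label{str}\\
\sup_{\lambda_0 \in \partial\Gamma} \limsup_{\lambda \to \lambda_0} f(\lambda) < \psi < \sup_\Gamma f \quad \mbox{on $\bM$}. \label{nondeg}
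\end{gather}
A function $u$ is {\em admissible} when $\lambda[\nabla^2 u + \chi] \in \Gamma$. The last inequality in \eqref{nondeg} is automatic if there is an admissible solution. The model cases are the Hessian operators $\sigma_k^{1/k}$ and the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$.

In uniformly convex Euclidean domains, the problem was solved by Lions, Trudinger and Urbas \cite{LTU} for $\sigma_n$ and by Ma and Qiu \cite{MQ} for $\sigma_k$; see also \cite{JT, Lyu}. Related problems with umbilic boundary occur in conformal geometry \cite{Chen}. Guan and Xiang \cite{GX} obtained estimates for general $f$ on manifolds, and our purpose is to prove these more simply.

We need a notion due to Guan \cite{G14}, in the form used in \cite{GX}. Let $\Gamma^\sigma = \{\lambda \in \Gamma : f(\lambda) > \sigma\}$, $\partial\Gamma^\sigma = \{\lambda \in \Gamma: f(\lambda) = \sigma\}$ and
\begin{gather*}
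S^\sigma_\mu = \{\lambda \in \partial\Gamma^\sigma : Df(\lambda)\cdot(\mu - \lambda) \leq 0\},\\
\cC^+_\sigma = \{\mu \in \Gamma : S^\sigma_\mu \mbox{ is compact}\}.
\end{gather*}
The basic hypothesis is that some $v \in C^2(\bM)$ satisfies
\begin{equation}\label{v}
\lambda[\nabla^2 v + \chi](x) \in \cC^+_{\psi(x)} \quad \mbox{for all $x \in \bM$}.
\end{equation}

In the next three theorems $u \in C^4(M) \cap C^3(\bM)$ is an admissible solution of \eqref{eq}--\eqref{bc}. The main one is the global estimate for second derivatives.

\begin{theorem}\label{main}
Assume \eqref{str}--\eqref{v}. Then
\begin{equation}\label{global}
\max_{\bM} |\nabla^2 u| \leq C \Big(1 + \max_{\bM} |\nabla u|^2 + \max_{\partial M} |\nabla^2 u|\Big),
\end{equation}
where $C$ depends only on $(\bM,g)$, $f$, $\chi$, $\psi$, $v$ and a bound for $\osc u$.
\end{theorem}

This contains both assertions of \cite[Theorem 1.1]{GX}. The boundary condition is not used, so $\varphi$ need not be affine in $u$. Next comes the gradient estimate \cite[Theorem 1.2]{GX}. Put $\Gamma(\psi) = \Gamma \cap \{\inf\psi \leq f \leq \sup\psi\}$ and $\lambda_i^- = \max\{-\lambda_i, 0\}$.

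\begin{theorem}\label{grad}
Assume \eqref{str}--\eqref{v}, and that
\begin{equation}\label{omega}
\sum f_i \lambda_i \geq -\omega(|\lambda^-|) \sum f_i
\end{equation}
for $\lambda \in \Gamma(\psi)$ with $|\lambda|$ large, where $\omega \geq 0$ is nondecreasing and $\omega(t)/t \to 0$ as $t \to \infty$. Then $\max_{\bM} |\nabla u| \leq C$, where $C$ depends only on $|u|_{C^0(\bM)}$ and the data.
\end{theorem}

The third theorem bounds the second derivatives up to the boundary.

\begin{theorem}\label{bdry}
Assume \eqref{str}--\eqref{v}, that $\partial M$ is umbilic, that
\begin{equation}\label{euler}
\sum f_i \lambda_i \geq 0 \quad \mbox{in $\Gamma(\psi)$},
\end{equation}
and that some $\ul u \in C^2(\bM)$ satisfies
\begin{equation}\label{ulu}
\lambda[\nabla^2 \ul u] \in \cC^+_\psi \ \mbox{ on $\bM$}, \qquad \ul u = 0 \ \mbox{ on $\partial M$}.
\end{equation}
Suppose also that
\begin{equation}\label{vnu}
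\nabla_\nu v \geq \varphi(x,u) + \epsilon_0 \quad \mbox{on $\partial M$}
\end{equation}
for a constant $\epsilon_0 > 0$. Then
\begin{equation}\label{full}
\max_{\bM} |\nabla^2 u| \leq C \Big(1 + \max_{\bM} |\nabla u|^2\Big),
\end{equation}
where $C$ depends only on $|u|_{C^1(\bM)}$ and the data. If $\varphi$ is affine in $u$, then $C$ depends only on $|u|_{C^0(\bM)}$ and the data.
\end{theorem}

This contains \cite[Theorem 1.4]{GX}, which assumes in addition that $g$ is locally conformally flat near $\partial M$ and that $f(\lambda[\nabla^2 \ul u]) \geq \psi$.

The estimates give the following existence result.

\begin{theorem}\label{exist}
Let $\partial M$ be umbilic and $\varphi_u \geq \gamma_0 > 0$. Assume \eqref{str}--\eqref{v}, \eqref{euler} and \eqref{ulu}. Suppose that some $\ol u \in C^\infty(\bM)$ satisfies
\begin{equation}\label{super}
\lambda[\nabla^2 \ol u + \chi] \notin \Gamma^\psi \ \mbox{ on $\bM$}, \qquad
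\nabla_\nu \ol u \leq \varphi(x, \ol u) < \nabla_\nu v \ \mbox{ on $\partial M$}.
\end{equation}
Then \eqref{eq}--\eqref{bc} has exactly one admissible solution in $C^\infty(\bM)$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.7]{GX} an explicit constant takes the place of the supersolution $\ol u$. That constant need not bound $u$ from above, and the statement is false as printed; see Example~\ref{ex}. Theorem~\ref{exist} is a corrected version.
\end{remark}

Estimates like \eqref{global} were proved earlier by Urbas \cite{Ur} and Guan \cite{G14}, and with quadratic dependence on the gradient by Guan \cite{G23} and Sz\'ekelyhidi \cite{Sz}. The proofs known to us, including that of \cite{GX}, must dominate a term quadratic in $\nabla^3 u$. They use the Andrews--Gerhardt inequality \cite{An94, Ge} for the second derivatives of the operator, divide the indices into classes, and adjust a function of $|\nabla u|^2$ in the exponent of the test function.

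None of these steps is needed here. Our test function is
\[ e^{a(v-u)} \big(\nabla_{\xi\xi} u + \chi(\xi,\xi) + |\nabla u|^2\big), \]
with the single parameter $a$. At a maximum we differentiate the equation in a rotating frame, and vary $\xi$ by means of the same infinitesimal rotation. The two resulting inequalities have the same third and fourth order terms, whatever the rotation. We subtract them and choose the rotation by completing a square. The same computation covers the interior case of Theorem~\ref{bdry}, and one global barrier bounds the double normal derivative.

Several ingredients are borrowed. The weight $e^{a(v-u)}$ and Lemma~\ref{cone} come from \cite{G14}; we include a short proof of the lemma. Differentiation along rotations of $\bfR^n$ was used for boundary estimates in \cite{CNS}, and to second order by Ivochkina, Trudinger and Wang \cite[Lemma 2.1]{ITW}, following Krylov. This is the closest precedent for our computation. Varying the vector together with the point appears in \cite{ITW, An07}. An additive term $|\nabla u|^2$ is used in \cite{Chen, MQ}, and the correction for mixed derivatives in Section~\ref{B} is that of \cite{LTU}. The interior part of the gradient estimate follows the scheme of \cite{CW, G23, GX}.

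Section~\ref{C} fixes notation and proves the lemma. Theorems~\ref{grad}, \ref{main}, \ref{bdry} and \ref{exist} are proved in Sections~\ref{G}, \ref{S}, \ref{B} and \ref{E}, in that order. The proof of Theorem~\ref{main} uses only Sections~\ref{C} and~\ref{S}.

\section{The linearized operator}\label{C}

Put $U = \nabla^2 u + \chi$ and $F(A) = f(\lambda[A])$. We use the standard facts that $F$ is smooth and concave on the symmetric matrices with eigenvalues in $\Gamma$, and that its derivative at $\mathrm{diag}(\lambda_i)$ is $\mathrm{diag}(f_i)$; see \cite{CNS}. Moreover $\sum \lambda_i > 0$ in $\Gamma$. Otherwise, averaging over permutations would put a nonpositive multiple of $\one = (1, \ldots, 1)$ in $\Gamma$, forcing $\Gamma = \bfR^n$. So an upper bound for $U$ gives a comparable bound for $|U|$.

At a given point we work in an orthonormal basis $e_1, \ldots, e_n$ with $U(e_i,e_j) = \lambda_i \delta_{ij}$. The linearized operator $L = \sum f_i \nabla_{ii}$ acts on functions and tensors. Set
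\[ \cF = 1 + \sum f_i, \qquad E = \sum f_i \lambda_i^2, \qquad K = 1 + \max_{\bM} |\nabla u|^2. \]
Unless stated otherwise, $C$ denotes constants depending only on the data, and $O(X)$ a quantity bounded by $CX$. For unit vectors $\xi, \zeta$ the Ricci identities give
\begin{equation}\label{ricci}
\begin{aligned}
\nabla_i U(\xi,\zeta) - \nabla_\xi U(e_i,\zeta) &= O(\sqrt K),\\
\nabla_{ii} U(\xi,\xi) - \nabla_{\xi\xi} U(e_i,e_i) &= O(\sqrt K + |\nabla^2 u|).
\end{aligned}
\end{equation}
One differentiation of \eqref{eq} gives $\sum f_i \nabla_\xi U(e_i,e_i) = \nabla_\xi \psi$. Hence
\begin{equation}\label{Ldu}
|L \nabla u| \leq C + C \sqrt K \sum f_i.
\end{equation}
Since $2|\nabla_i \nabla u|^2 \geq \lambda_i^2 - C$, it follows that
\begin{equation}\label{Ldu2}
L |\nabla u|^2 \geq E - C K \cF.
\end{equation}

\begin{lemma}\label{cone}
Let $A$ be a continuous symmetric 2-tensor with $\lambda[A] \in \cC^+_\psi$ on $\bM$. There are $\varepsilon, R > 0$ such that
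\[ \sum f_i(\lambda) \big(A(e_i,e_i) - \lambda_i\big) \geq \varepsilon \Big(1 + \sum f_i(\lambda)\Big) \]
for every $x \in \bM$, every orthonormal basis of $T_x \bM$, and every $\lambda \in \partial\Gamma^{\psi(x)}$ with $|\lambda| \geq R$.
\end{lemma}

\begin{proof}
The diagonal of a symmetric matrix is a convex combination of the permutations of its eigenvalue vector (Schur--Birkhoff). So it suffices to treat bases of eigenvectors of $A$. Suppose the inequality fails for $\varepsilon = 1/k$, $R = k$ at a point $x_k$, and put $\mu^k = \lambda[A](x_k) - \one/k$, in the relevant order, and $\sigma_k = \psi(x_k)$. Along a subsequence $\sigma_k \to \sigma$ and $\mu^k \to \mu \in \cC^+_\sigma$, and we have $\lambda^k \in \partial\Gamma^{\sigma_k}$ with
\[ Df(\lambda^k)\cdot(\mu^k - \lambda^k) < 1/k, \qquad |\lambda^k| \to \infty. \]
Write $\lambda^k = \mu^k + t_k \zeta^k$ with $|\zeta^k| = 1$, $t_k \to \infty$. We may assume $\zeta^k \to \zeta \in \ol\Gamma$. For $p \in \Gamma$, divide the concavity inequality $\sigma_k - f(p) \leq Df(p)\cdot(\lambda^k - p)$ by $t_k$. In the limit, $Df(p)\cdot\zeta \geq 0$.

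Fix $t > 0$. Then $\mu + t\zeta \in \Gamma$, and for large $k$ concavity gives
\[ f(\mu^k + t\zeta^k) - \sigma_k \leq (1 - t/t_k)\, Df(\lambda^k)\cdot(\mu^k - \lambda^k) \leq 1/k. \]
Thus $f(\mu + t\zeta) \leq \sigma$, and $p = \mu + t\zeta + s\one$ lies on $\partial\Gamma^\sigma$ for some $s \geq 0$. Now
\[ Df(p)\cdot(\mu - p) = -t\, Df(p)\cdot\zeta - s \sum f_i(p) \leq 0, \]
so $p \in S^\sigma_\mu$. Also $|p - \mu| \geq t$, because $\zeta\cdot\one \geq 0$. As $t$ is arbitrary, this contradicts the compactness of $S^\sigma_\mu$.
\end{proof}

Taking $A = \nabla^2 v + \chi$, we obtain the only consequence of \eqref{v} that we shall use:
\begin{equation}\label{key}
L(v - u) \geq \varepsilon \cF \quad \mbox{wherever $|\lambda| \geq R$}.
\end{equation}

\section{Gradient estimates}\label{G}

In this section constants may depend on $|u|_{C^0(\bM)}$. Fix $d \in C^\infty(\bM)$, positive in $M$, with $d = 0$ and $\nabla d = \nu$ on $\partial M$. Extend $\varphi$ smoothly to $\bM \times \bfR$, keeping it affine in $u$ if it is so, and write $\tvarphi(x) = \varphi(x,u(x))$. Identifying vectors with covectors, let
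\begin{equation}\label{w}
w = \langle \nabla u, \nabla d\rangle - \tvarphi, \qquad \beta = \nabla^2 d(\nabla u, \cdot) - \nabla\tvarphi.
\end{equation}
Then $\nabla w = \nabla^2 u(\nabla d, \cdot) + \beta$, and $w = 0$ on $\partial M$. So for $\tau$ tangent to $\partial M$,
\begin{equation}\label{mixed}
\nabla^2 u(\nu,\tau) = -\beta(\tau) = O(\sqrt K\, |\tau|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{grad}]
For a constant $b$ to be fixed, put
\[ P = \nabla u - \tvarphi \nabla d, \quad \rho = 2 + \max u - u - \sin(bd), \quad m = \max_{\bM} \frac{|P|^2}{\rho}. \]
We have $1 \leq \rho \leq C$ independently of $b$. It suffices to bound $m$, so we assume $m$ is large; then $K \leq Cm$. The function $G = |P|^2 - m\rho$ attains its maximum $0$ at a point $x_0$, where $m \leq |P|^2 \leq Cm$.

If $x_0 \in \partial M$, then $P$ is tangential there, and \eqref{mixed} gives
\[ 0 \geq \nabla_\nu G = 2\nabla^2 u(\nu,P) - 2\tvarphi \nabla^2 d(\nu,P) + m(\tvarphi + b) \geq (b - C) m \]
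with $C$ independent of $b$. We fix $b > C$, so that $x_0 \in M$.

At $x_0$ we have $\nabla_i P = \lambda_i e_i + O(\sqrt m)$, and therefore
\[ 0 = \nabla_P G = 2U(P,P) + m|P|^2 + O(m^{3/2}). \]
It follows that $t := -\min \lambda_i \geq m/4$. By \eqref{Ldu},
\[ |LP| \leq C + C \sum f_i (m + |\lambda_i|). \]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{LG}
\begin{aligned}
0 \geq LG &= 2\sum f_i |\nabla_i P|^2 + 2\langle P, LP\rangle - m L\rho\\
&\geq \frac E2 + m \sum f_i \lambda_i - C m^{3/2} \sum f_i - C\sqrt m.
\end{aligned}
\end{equation}
Since $f$ is concave and symmetric, the largest $f_i$ belongs to the smallest $\lambda_i$. Thus $nE \geq t^2 \sum f_i$. By \eqref{key} we also have $\varepsilon \leq (C + t)\sum f_i$, so $\sqrt m \leq C t^{3/2} \sum f_i$. Inserting these bounds and \eqref{omega} in \eqref{LG}, and dividing by $\sum f_i$, we find
\[ \frac{t^2}{2n} \leq 4t\, \omega(\sqrt n\, t) + C t^{3/2}. \]
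This bounds $t$, and hence $m$.
\end{proof}

\section{Global estimates for second order derivatives}\label{S}

Let
\[ W = U + |\nabla u|^2 g + T, \qquad \eta = a(v - u). \]
For Theorem~\ref{main} one takes $T = 0$. For later use we allow any symmetric 2-tensor $T$ of class $C^2$ with
\begin{equation}\label{T}
\begin{gathered}
|T| \leq C_0 \sqrt K, \qquad |\nabla T| \leq C_0 (K + |\nabla^2 u|),\\
|LT| \leq C_0 (K + |\nabla^2 u|) \cF.
\end{gathered}
\end{equation}

\begin{proposition}\label{int}
There are $a_0, N \geq 1$, depending only on $C_0$ and the data, with the following property. If $a \geq a_0$ and the maximum of $e^\eta W(\xi,\xi)$ over the unit tangent bundle of $\bM$ is attained at $(x_0,\xi)$ with $x_0 \in M$, then
\[ \Lambda := W(\xi,\xi) \leq N a^2 K. \]
\end{proposition}

\begin{proof}
Suppose $\Lambda > N a^2 K$ with $N$ large. The constants $C$ below do not depend on $a$ or $N$. At $x_0$ the largest eigenvalue of $W$ is $\Lambda$, with eigenvector $\xi$. Since $W - U = O(K)$ and $\tr U > 0$, we have $R \leq |\lambda| \leq C\Lambda$ there.

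Let $S$ be any skew-symmetric endomorphism of $T_{x_0} M$ and put $s_i = S e_i$. We identify the tangent spaces along each geodesic through $x_0$ by parallel transport. The numbers $f_i$, $\lambda_i$ are always evaluated at $x_0$.

First move along the geodesic with initial velocity $\xi$. The frame $e^{tS} e_i$ is orthonormal, so $F$ takes the value $\psi$ on the matrix of $U$ in this frame. By the concavity of $F$, the function
\[ \sum f_i\, U(e^{tS} e_i, e^{tS} e_i) - \psi \]
has a minimum at $t = 0$. We differentiate twice and use $U(e_i, S^2 e_i) = -\lambda_i |s_i|^2$ to get
\begin{equation}\label{one}
\begin{aligned}
\sum f_i \big[\nabla_{\xi\xi} U(e_i,e_i) &+ 4\nabla_\xi U(e_i,s_i) + 2U(s_i,s_i)\big]\\
&\geq 2\sum f_i \lambda_i |s_i|^2 - C.
\end{aligned}
\end{equation}

Next move along the geodesic with initial velocity $e_i$. By maximality,
\[ W(\xi + t s_i, \xi + t s_i) \leq \Lambda e^{\eta(x_0) - \eta} |\xi + t s_i|^2, \]
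with equality at $t = 0$. With $\eta_i = \nabla_i \eta$, the second derivative of the right side at $t = 0$ is $\Lambda(\eta_i^2 - \nabla_{ii}\eta - 4\eta_i \langle \xi, s_i\rangle + 2|s_i|^2)$. Therefore
\begin{equation}\label{two}
\begin{aligned}
\sum f_i \big[\nabla_{ii} W(\xi,\xi) &+ 4\nabla_i W(\xi,s_i) + 2W(s_i,s_i)\big]\\
&\leq \Lambda \sum f_i \big(|\eta_i \xi - 2 s_i|^2 - 2|s_i|^2\big) - \Lambda L\eta.
\end{aligned}
\end{equation}

The left sides of \eqref{one} and \eqref{two} match term by term. Indeed, \eqref{ricci}, \eqref{Ldu2} and \eqref{T} give
\begin{align*}
\sum f_i \big[\nabla_{ii} W(\xi,\xi) - \nabla_{\xi\xi} U(e_i,e_i)\big] &\geq E - C\Lambda\cF,\\
|\nabla_i W(\xi,s_i) - \nabla_\xi U(e_i,s_i)| &\leq C(\Lambda + \sqrt K |\lambda_i|)\, |s_i|,\\
|W(s_i,s_i) - U(s_i,s_i)| &\leq CK |s_i|^2.
\end{align*}
For large $N$, the Cauchy--Schwarz inequality bounds the last two errors together, with their coefficients $4$ and $2$, by $\frac12 \lambda_i^2 + \Lambda |s_i|^2 + C\Lambda$. Subtracting \eqref{one} from \eqref{two} thus yields
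\begin{equation}\label{three}
\Lambda L\eta + \frac E2 \leq C\Lambda\cF + \sum f_i \big[\Lambda |\eta_i \xi - 2 s_i|^2 - (\Lambda + 2\lambda_i)|s_i|^2\big].
\end{equation}

Now write $\xi_i = \langle \xi, e_i\rangle$ and choose the skew-symmetric map $S$ given by
\[ 2 s_i = \eta_i\, \xi - \xi_i \nabla\eta. \]
Then $|\eta_i \xi - 2 s_i| = |\xi_i| |\nabla\eta|$ and $|s_i| \leq |\nabla\eta|$. The eigenvector equation
\[ (\Lambda - |\nabla u|^2)\, \xi_i = \lambda_i \xi_i + T(\xi,e_i) \]
shows that $\Lambda^2 \xi_i^2 \leq 8\lambda_i^2 + CK$. Also $-(\Lambda + 2\lambda_i) \leq \lambda_i^2/\Lambda$, because $(\Lambda + \lambda_i)^2 \geq 0$. Since $|\nabla\eta|^2 \leq C a^2 K$, the last sum in \eqref{three} is at most
\[ \frac{|\nabla\eta|^2}{\Lambda} (9E + CK\cF) \leq \frac CN (E + K\cF) \leq \frac E2 + \Lambda\cF \]
for large $N$. Hence $L\eta \leq C\cF$. But $L\eta \geq a\varepsilon\cF$ by \eqref{key}, which is a contradiction if $a_0 > C/\varepsilon$.
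\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $T = 0$ and $a = a_0$. Whether the maximum of $e^\eta W(\xi,\xi)$ is attained over $M$ or over $\partial M$, we have $W(\xi,\xi) \leq C(K + \max_{\partial M} |\nabla^2 u|)$ there. Consequently
\[ U \leq W \leq C e^{\osc \eta} \Big(K + \max_{\partial M} |\nabla^2 u|\Big) g \quad \mbox{on $\bM$}. \]
Since $\tr U > 0$, this proves \eqref{global}.
\end{proof}

\section{Second derivative estimates on the boundary}\label{B}

We now prove Theorem~\ref{bdry}. Constants may depend on $|u|_{C^0(\bM)}$ and, only when $\varphi$ is not affine in $u$, on $K$.

We first show that there is $c > 0$, independent of $u$, with
\begin{equation}\label{Lulu}
L \ul u \geq c\, \cF \quad \mbox{on $\bM$}.
\end{equation}
Let $\mu = \lambda[\nabla^2 \ul u]$, let $R$ be given by Lemma~\ref{cone} for $A = \nabla^2 \ul u$, and fix $t \geq 1$ with $t \sum \mu_i \geq \sqrt n R$ on $\bM$. We claim that $f(t\mu) > \psi$ everywhere. If this fails at $x$, then $p = t\mu + s\one \in \partial\Gamma^{\psi(x)}$ for some $s \geq 0$, and $|p| \geq R$. The lemma and \eqref{euler} give $Df(p)\cdot\mu > Df(p)\cdot p \geq 0$. This is incompatible with $Df(p)\cdot p \geq t\, Df(p)\cdot\mu$, so the claim holds. By compactness $F(t\nabla^2 \ul u - \delta g) \geq \psi + \delta$ for some $\delta > 0$. Concavity then gives $t L\ul u \geq \delta\cF + \sum f_i \lambda_i \geq \delta\cF$, which is \eqref{Lulu}.

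Next we bound the double normal derivative. Let $r$ be the distance to $\partial M$. Umbilicity means that $\nabla^2 r = \kappa (g - \nabla r \otimes \nabla r)$ on $\partial M$ for some $\kappa \in C^\infty(\bM)$. Choose the function $d$ of Section~\ref{G} equal to $r + \kappa r^2/2$ near $\partial M$. Then $\nabla^2 d = \kappa g$ on $\partial M$, so
\[ \nabla^2 d = \kappa g + O(d) \quad \mbox{on $\bM$}. \]
By \eqref{Ldu}, the function $w$ in \eqref{w} therefore satisfies
\[ Lw = (2\kappa - \varphi_u) \sum f_i \lambda_i + O\Big(d \sum f_i |\lambda_i| + K\cF\Big). \]
Here $0 \leq \sum f_i \lambda_i \leq \psi - f(\one) + \sum f_i \leq C\cF$, by \eqref{euler} and concavity. Using \eqref{Ldu2} and completing the square in $d|\lambda_i|$, we obtain
\[ L(d^2 |\nabla u|^2 \pm w) \geq d^2 E - C d \sqrt K \sum f_i |\lambda_i| - CK\cF \geq -CK\cF. \]
In view of \eqref{Lulu}, for a large constant $B$ the two functions
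\[ H_\pm = BK \ul u + d^2 |\nabla u|^2 \pm w \]
satisfy $LH_\pm > 0$ in $M$. They vanish on $\partial M$. So $H_\pm \leq 0$ in $M$ and $\nabla_\nu H_\pm \leq 0$ on $\partial M$. Since $\nabla_\nu w = \nabla_{\nu\nu} u + \beta(\nu)$, this gives
\begin{equation}\label{nn}
|\nabla_\nu w| + |\nabla_{\nu\nu} u| \leq CK \quad \mbox{on $\partial M$}.
\end{equation}

Finally we use the test function of Section~\ref{S} with
\[ T = \beta \otimes \nabla d + \nabla d \otimes \beta - \chi. \]
This tensor is affine in $\nabla u$ with coefficients smooth in $(x,u)$. When $\varphi$ is affine in $u$, it is affine in $(u, \nabla u)$ with coefficients smooth in $x$. In both cases \eqref{T} follows from \eqref{Ldu}.

Let $e^\eta W(\xi,\xi)$ attain its maximum at $(x_0,\xi)$, and let $\Lambda = W(\xi,\xi)$ there. As in the proof of Theorem~\ref{main}, it suffices to show that $\Lambda \leq CK$ for one fixed $a \geq a_0$. If $x_0 \in M$, this is Proposition~\ref{int}.

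Suppose $x_0 \in \partial M$. By \eqref{mixed} and \eqref{nn}, $\nu$ is an eigenvector of $W$ with eigenvalue $O(K)$. We may assume that $\Lambda$ exceeds both this eigenvalue and $K$. Then $\xi \perp \nu$ and $|\nabla^2 u| \leq C\Lambda$ at $x_0$. The same two estimates give
\[ \nabla_\nu |\nabla u|^2 = 2\tvarphi \nabla_{\nu\nu} u - 2\beta(\nabla u - \tvarphi\nu) = O(K). \]
Since $w$ vanishes on $\partial M$ and $\xi$ is tangential,
\[ \nabla_{\xi\xi} w = \nabla_\nu w\, \nabla_{\xi\xi} d = O(K). \]
Hence, by \eqref{T}, \eqref{ricci} and \eqref{w},
\[ \nabla_\nu W(\xi,\xi) = \nabla_\xi U(\nu,\xi) + O(\Lambda) = \nabla_{\xi\xi} w + O(\Lambda) = O(\Lambda). \]
Transport $\xi$ parallel along the inward normal geodesic. Maximality and \eqref{vnu} give
\[ 0 \geq \nabla_\nu W(\xi,\xi) + \Lambda \nabla_\nu \eta \geq (a\epsilon_0 - C)\Lambda, \]
with $C$ independent of $a$. This is impossible once $a > C/\epsilon_0$, and Theorem~\ref{bdry} follows. \qed

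\section{Existence of solutions}\label{E}

\begin{proof}[Proof of Theorem~\ref{exist}]
By \eqref{str}, \eqref{nondeg} and the implicit function theorem, there is a unique smooth function $s$ with $F(\nabla^2 \ol u + \chi + sg) = \psi$. By \eqref{super}, both $s$ and $q := \varphi(x,\ol u) - \nabla_\nu \ol u$ are nonnegative. For $0 \leq \theta \leq 1$ consider
\begin{equation}\label{path}
\begin{aligned}
F(\nabla^2 u + \chi + \theta s g) &= \psi \quad \mbox{in $\bM$},\\
\nabla_\nu u &= \varphi(x,u) - \theta q \quad \mbox{on $\partial M$}.
\end{aligned}
\end{equation}
The function $\ol u$ solves this for $\theta = 1$, and $\theta = 0$ is our problem. Let $u$ be a smooth admissible solution of \eqref{path}. Since $\theta s \geq 0$, inequality \eqref{key} holds with the same constants. So does \eqref{Lulu}, whose proof does not involve $\chi$.

We have $F(\nabla^2 u + \chi + sg) \geq \psi$, so $u - \ol u$ attains its maximum on $\partial M$. At that point
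\[ 0 \geq \nabla_\nu (u - \ol u) \geq \varphi(x,u) - \varphi(x,\ol u). \]
Thus $u \leq \ol u$, and \eqref{vnu} holds uniformly in $\theta$. The same comparison proves uniqueness.

For a lower bound, fix $t > 0$ with $\Delta(v + t\ul u) + \tr\chi \geq \sqrt n R$. At an interior maximum of $v + t\ul u - u$ we would have $|\lambda| \geq R$, and hence $L(v + t\ul u - u) > 0$, which is impossible. So the maximum is attained on $\partial M$, where $\varphi(x,u) \geq \nabla_\nu (v + t\ul u)$. As $\varphi_u \geq \gamma_0$, we get $u \geq -C$ at that point, and then on $\bM$.

The proofs of Theorems~\ref{grad} and \ref{bdry} now bound $|u|_{C^2(\bM)}$ uniformly in $\theta$. By \eqref{nondeg}, $\lambda$ stays in a compact subset of $\Gamma$. For a smooth, concave, uniformly elliptic equation with a smooth oblique boundary condition, a $C^2$ bound implies a $C^{2,\alpha}$ bound up to the boundary for some $\alpha > 0$ (Lieberman and Trudinger \cite{LT}). Schauder theory gives all higher bounds. The linearized problem is invertible because $\varphi_u > 0$, so the continuity method applies.
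\end{proof}

We close by explaining why \cite[Theorem 1.7]{GX} had to be changed. We read its hypothesis ``$\nabla_\nu u \geq \gamma_0$'' as $\varphi_u \geq \gamma_0$. Its condition on $\nabla_\nu v$ is then $\nabla_\nu v \geq \varphi(x,b) + \epsilon_0$, where $b = \sup h + \gamma_0^{-1} \sup \varphi(\cdot,0)$ and $h$ does not depend on $\varphi$. Replacing $\varphi(x,u)$ by $\varphi(x,u-c)$ merely adds $c$ to the solutions, yet it makes this condition true for large $c$. The statement would thus give existence with no condition on $\nabla_\nu v$.

The following variant of Pogorelov's example \cite{Po} shows that this fails. For related examples with oblique conditions or nonconvex domains in $\bfR^n$, see \cite{JTu, Lyu}.

\begin{example}\label{ex}
Let $\bM$ be the closed unit ball in $\bfR^3$, with cylindrical coordinates $(r,\vartheta,t)$. Take
\[ g = e^{12 r^2} |dx|^2, \qquad f = (\lambda_1 \lambda_2 \lambda_3)^{1/3}, \qquad z = r^{4/3} e^{-t^2}. \]
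The metric is conformally flat, $\partial M$ is umbilic, \eqref{euler} holds, and $\cC^+_\sigma$ is the positive cone for every $\sigma > 0$. In the Euclidean orthonormal cylindrical frame, the nonzero entries of $z^{-1} \nabla^2 z$, in positions $rr$, $\vartheta\vartheta$, $tt$ and $rt$, are
\[ \frac{4}{9r^2} - 16, \qquad \frac{4}{3r^2} + 16, \qquad 4t^2 + 14, \qquad t\Big(24 r - \frac{8}{3r}\Big). \]
The determinant of $\nabla^2 z$ in this frame is therefore
\[ e^{-3t^2} \Big(\frac43 + 16 r^2\Big) \Big[\Big(\frac49 - 16 r^2\Big)(4t^2 + 14) - t^2 \Big(\frac83 - 24 r^2\Big)^2\Big]. \]
It is smooth, and on the axis the bracket equals $(56 - 48t^2)/9 > 0$. So $\nabla^2 z > 0$ for small $r > 0$. Choose a smooth $\chi \geq 0$, vanishing near the axis, with $\nabla^2 z + \chi > 0$ for all $r > 0$. Then $\psi := F(\nabla^2 z + \chi)$ extends to a smooth positive function on $\bM$.

On $\partial M$ we have $\nabla_\nu z = e^{-6r^2}(2t^2 - \frac43) z$. Choose a smooth $\gamma > 0$ on $\bM$ equal to this coefficient near the two poles. Then $\varphi(x,u) := \gamma u + (\nabla_\nu z - \gamma z)$ is smooth, and $\varphi_u = \gamma > 0$.

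For $y = |x|^2/2$ we have
\[ \nabla^2 y = (1 + 12r^2)|dx|^2 - 12 r\, (dr \otimes dy + dy \otimes dr). \]
So $e^{Ay} - e^{A/2}$ has positive definite Hessian for large $A$. A large multiple of it serves as both $v$ and $\ul u$, with $F(\nabla^2 \ul u) \geq \psi$.

Suppose $u \in C^2(\bM)$ is an admissible solution. Since $z \in C^1 \setminus C^2$, the function $u - z$ has a positive maximum or a negative minimum. This extremum is not attained on $\partial M$, where $\nabla_\nu (u - z) = \gamma (u - z)$. It is not attained off the axis, since the strong maximum principle would carry it to $\partial M$. So it is attained at an interior point of the axis, where $Du = 0$ and $D^2 u > 0$. Such a point is not a maximum, because $z$ vanishes along the axis. It is not a minimum, because $z$ grows like $r^{4/3}$. Hence there is no admissible solution in $C^2(\bM)$.
\end{example}

\end{document}
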